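# Exact sums of squares for semisimple enveloping algebras and for quantum reductions by compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmitt and Schötz proved a non-strict, denominator-free Positivstellensatz for the quantization of complex projective space. We extend it to every Archimedean quadratic module of every semisimple enveloping algebra, and we characterize the Lie algebras for which this holds. For quantized flag manifolds we give degree bounds of optimal order, and for projective space the exact degree. For the reduction of the Weyl algebra by any compact connected linear group with nonzero reduced Hilbert space, we show that a non-strict Positivstellensatz holds if and only if the moment map is proper.

## 1. Introduction

### Notation

Let $\mathbb N=\{0,1,\dots\}$ and $(t)_j=t(t-1)\cdots(t-j+1)$. For a multi-index $\alpha$ put $(x)_\alpha=\prod_i(x_i)_{\alpha_i}$. For subspaces $Y,Y'$ of a complex unital $*$-algebra, $YY'$ is the span of the products, $Y_{\rm sa}$ is the set of Hermitian elements, and $\Sigma(Y)$ is the cone of finite sums of elements $y^*y$ with $y\in Y$.

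A *quadratic module* is a set $Q$ of Hermitian elements with $1\in Q$, $Q+Q\subset Q$ and $b^*Qb\subset Q$ for all $b$. It is *Archimedean* if for every $b$ there is $t>0$ with $t-b^*b\in Q$. A bounded $*$-representation $\pi$ is *$Q$-positive* if $\pi(Q)\ge0$. We call $Q$ *saturated* if it contains every Hermitian element that is positive semidefinite in all $Q$-positive representations.

For a finite-dimensional real Lie algebra $\mathfrak g$, let $U=U(\mathfrak g)$ be its complex enveloping algebra, with $X^*=-X$ for $X\in\mathfrak g$ and degree filtration $U_d$.

The Weyl algebra $W$ acts on the Fock space $F=\mathbb C[z_1,\dots,z_n]$ by $a_i=\partial/\partial z_i$ and $a_i^*=z_i$. We set $\hbar=1$; any $\hbar>0$ reduces to this by scaling. Let $W_d$ be the span of the monomials $a^{*\alpha}a^\beta$ with $|\alpha|+|\beta|\le d$. Put $N_i=a_i^*a_i$, $N=\sum N_i$ and $F_\mu=\ker(N-\mu)$. Thus $F_\mu=0$ unless $\mu\in\mathbb N$.

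### Previous results

The main theorem of Schmitt and Schötz [1] concerns $\mathbb{CP}^{n-1}$, $n\ge2$:

> For $\mu\ge0$, a Hermitian element of $A=W^{U(1)}/(N-\mu)$ is positive semidefinite on $F_\mu$ if and only if it lies in $\Sigma(A)$.

No degree bound is stated there, and I know of no extension to other groups. The general tool is the Archimedean Positivstellensatz ([2], [3, Prop. 14]):

> If $Q$ is Archimedean and $f=f^*$ is positive semidefinite in all $Q$-positive representations, then $f+\varepsilon\in Q$ for every $\varepsilon>0$.

The $\varepsilon$ can be removed in certain free settings, such as [4]. It can also be removed when one divides by the whole kernel of a finite-dimensional representation [5, Prop. 4.20], but that does not apply to the infinite-dimensional algebra $A$. Schmüdgen's theorems for Weyl and enveloping algebras [6] need strict positivity and denominators. Recent work gives a real Nullstellensatz for nilpotent Lie algebras [7] and a failure of exact certificates for a sextic oscillator [8].

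### New results

**Theorem A.** For a finite-dimensional real Lie algebra $\mathfrak g$, the following are equivalent.

1. $H^1(\mathfrak g,V)=0$ for every finite-dimensional unitary module $V$.
2. Every Archimedean quadratic module of $U$ is saturated.
3. Every Archimedean quadratic module of every matrix algebra $M_r(U)$ is saturated.

Suppose these hold, and let such a module $Q$ be generated by a set $G\ni1$. Then there is a constant $c$ such that each $f\in Q$ is a sum of terms $u^*qu$ with $q\in G$ and $2\deg u+\deg q\le\deg f+c$.

Condition 1 holds for all semisimple $\mathfrak g$ by Whitehead's lemma. The algebra $A$ is a quotient of $U(\mathfrak{su}_n)$, so [1] concerns one particular family of Archimedean modules. Theorem A allows arbitrary equations and inequalities.

Next let $\mathfrak g$ be compact semisimple, and let $\chi$ be a $*$-character of the centre $Z$ of $U$. The algebra $U/U\ker\chi$ and its quotients quantize the flag manifolds of $\mathfrak g$. For the irreducible module $V_\lambda$ of highest weight $\lambda$, let $|\lambda|$ be the largest value of $\lambda$ on a coroot. Let $\ell(\lambda)$ be the least $\ell$ such that $U_\ell$ maps onto $\operatorname{End}V_\lambda$.

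**Theorem B.**

(a) If $\chi$ is not the central character of any $V_\lambda$, then $-1\in\Sigma(U)+\ker\chi$.

(b) Let $\chi$ be the central character of $V_\lambda$, and let $d\ge\ell(\lambda)+2$. A Hermitian $f\in U_{2d}$ is positive semidefinite on $V_\lambda$ if and only if $f\in\Sigma(U_d)+\ker\chi$. Moreover $\ell(\lambda)\le2|\lambda|\dim\mathfrak g$.

(c) Some Hermitian $f\in U_2$ is positive semidefinite on $V_\lambda$ but agrees there with no element of $\Sigma(U_d)$ for $1\le d\le|\lambda|/6$. So linear growth in $|\lambda|$ is necessary.

In the setting of [1] we find the exact degree. Let $A_d$ be the image of $W_{2d}\cap W^{U(1)}$ in $A$.

**Theorem C.** Let $n\ge2$, $\mu\ge0$ and $d\ge1$. Then
$$\{f\in(A_{2d})_{\rm sa}: f|_{F_\mu}\ge0\}=\Sigma(A_d)\quad\Longleftrightarrow\quad d\ge\mu+1 .$$

Finally we replace $U(1)$ by any closed connected subgroup $K\subset U(n)$. Its action on $F$ gives a $*$-homomorphism $J:U(\mathfrak k)\to W$. The symbols of the quadratic elements $iJ(X)$ form the moment map $\mathbf m:\mathbb C^n\to\mathfrak k^*$. It is proper exactly when it vanishes only at $0$.

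Fix an invariant inner product on $\mathfrak k$, with Casimir element $\Omega=-\sum X_\nu^2$. Let $\sigma$ be an irreducible finite-dimensional unitary representation of $\mathfrak k$, and write $\sigma(\Omega)=|\sigma|^2$. Let $F^\sigma$ be the $\sigma$-isotypic part of $F$. Let $\mathcal I_\sigma$ be the ideal of $W^K$ generated by the $J(u)$ with $u$ central and $\sigma(u)=0$. For the scalar circle these are $F_\mu$ and $(N-\mu)$.

**Theorem D.**

(a) If $\mathbf m$ is proper, there is a constant $C_K$ such that the following holds for all $\sigma$. A Hermitian $f\in W^K$ is positive semidefinite on $F^\sigma$ if and only if
$$f\in\sum_i g_i^*g_i+\mathcal I_\sigma\quad\text{for some } g_i\in W\text{ with } \deg g_i\le\tfrac12\deg f+C_K(1+|\sigma|).$$

(b) If $\mathbf m$ is not proper and $F^\sigma\ne0$, some Hermitian $f\in W^K$ is positive semidefinite on $F^\sigma$ but is not in $\Sigma(W)+\mathcal I_\sigma$. In fact, no element of $\Sigma(W)$ has the same quadratic form on $F^\sigma$.

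Part (a) covers projective toric varieties, Grassmannians and moduli spaces of representations of acyclic quivers. The $g_i$ cannot in general be individually invariant (Remark 4).

Averaging squares over the symmetry group is an idea taken from [1]. The role of the square of an ideal below parallels results on order units in augmentation ideals of group algebras [9].

## 2. Elementary tools

**Lemma 1.** Let $y_1,\dots,y_s$ span $Y$ and put $w=\sum y_i^*y_i$. For every Hermitian $f\in Y^*Y$ we have $f+tw\in\Sigma(Y)$ for large $t$. If a compact group acts by $*$-automorphisms preserving $Y$, and the $y_i$ are orthonormal for an invariant inner product, then $w$ is invariant.

*Proof.* Write $f=\sum f_{ij}y_i^*y_j$ with a Hermitian matrix $(f_{ij})$, and add a large multiple of the identity matrix. The element $w$ is unchanged by unitary changes of basis. ∎

**Lemma 2.** Let $\pi$ be a representation of $U$ and $X_1,\dots,X_D$ a basis of $\mathfrak g_{\mathbb C}$. If each $\pi(X_i)$ is annihilated by a monic polynomial of degree $s+1$, then $\pi(U)=\pi(U_{Ds})$.

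*Proof.* An ordered monomial of degree greater than $Ds$ has an exponent greater than $s$. Modulo $\ker\pi$ it therefore equals an element of lower degree. ∎

For $x\in\mathbb R^n$ define a linear functional on $W$ by $L_x(a^{*\alpha}a^\beta)=\delta_{\alpha\beta}(x)_\alpha$. For $x\in\mathbb N^n$ this is the vector state of $z^x$. Its use at non-integer $x$ is analogous to Grigoriev's knapsack lower bound [10]. The value $L_x(w)$ is a polynomial in $x$ of degree at most $\frac12\deg w$, and $L_x(wN_i)=x_iL_x(w)$.

Every $g\in W$ can be written as $\sum_\gamma a^{*\gamma_+}a^{\gamma_-}P_\gamma(N_1,\dots,N_n)$. Here $\gamma$ runs over the differences $\alpha-\beta$ of the monomials of $g$, and $\gamma_\pm$ are its positive and negative parts. Then
$$L_x(g^*g)=\sum_\gamma|P_\gamma(x)|^2\,(x)_{\gamma_-}\,(x+\gamma_+)_{\gamma_+},\tag{1}$$
because both sides are polynomials that agree on $\mathbb N^n$. This gives the next lemma.

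**Lemma 3.** Suppose all monomials of $g$ have $|\beta|\le D$, where $D\ge1$. If each $x_i$ lies in $\mathbb N\cup[D-1,\infty)$, then $L_x(g^*g)\ge0$.

**Remark 4.** Let $U(1)$ act on $\mathbb C^2$ with weights $(1,2)$. Let $\mu\ge0$ and $x=(-1,(\mu+1)/2)$. For invariant $g$, only $\gamma=j(2,-1)$ occurs in (1). The corresponding term vanishes for $j>0$ and is nonnegative for $j\le0$. So $L_x$ is nonnegative on invariant squares, and it kills the ideal $(N_1+2N_2-\mu)$. But $L_x(N_1+\frac12)<0$. Hence invariant squares do not suffice in Theorem D(a), even for strictly positive elements.

## 3. Proof of Theorem A

The first lemma is an ordered version of Nakayama's lemma.

**Lemma 5.** Let $Q$ be an Archimedean quadratic module of a $*$-algebra. Let $I$ be a $*$-ideal killed by all $Q$-positive representations. If $I=I^2$ and $I$ is finitely generated as a left ideal, then $I_{\rm sa}\subset Q$.

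*Proof.* Write $f\preceq f'$ for $f'-f\in Q$. Expanding $\sum_{i<j}(y_i-y_j)^*(y_i-y_j)$ gives
$$\Big(\sum_{j=1}^s y_j\Big)^*\Big(\sum_{j=1}^s y_j\Big)\preceq s\sum_{j=1}^s y_j^*y_j .$$
Let $x_1,\dots,x_s$ generate $I$ as a left ideal, and put $w=\sum x_i^*x_i$. Since $I=I^2$, we have $x_i=\sum_jb_{ij}x_j$ with $b_{ij}\in I$. The Archimedean Positivstellensatz gives $b_{ij}^*b_{ij}\preceq1/(2s^2)$. Hence
$$w\preceq s\sum_{i,j}x_j^*b_{ij}^*b_{ij}x_j\preceq\tfrac12w,$$
so $w\preceq0$. For any $y=\sum c_jx_j\in I$, the Archimedean property now gives $y^*y\preceq s\sum x_j^*c_j^*c_jx_j\preceq tw\preceq0$ for some $t>0$. By Lemma 1, $Q$ contains all Hermitian elements of $I^*I=I$. ∎

The second lemma gives $I=I^2$ with control of degrees.

**Lemma 6.** Assume condition 1 of Theorem A. Let $I$ be a $*$-ideal such that $B=U/I$ is a finite-dimensional $C^*$-algebra. Suppose $U=U_\ell+I$, and put $I_d=I\cap U_d$. Then $I_{2d}=I_dI_d$ for all $d\ge\ell+2$.

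*Proof.* For $i>\ell$, every element of the symmetric power $S^i(\mathfrak g_{\mathbb C})$ is the symbol of an element of $I_i$. Comparing symbols gives
$$I_{p+i+q}=U_pI_iU_q+I_{p+i+q-1}\qquad(i>\ell;\ p,q\ge0).\tag{2}$$
In particular $I_{2d}=U_dI_d$. So it suffices to show that a linear form $\varphi$ on $I_{2d}$ that vanishes on $I_dI_d$ also vanishes on $U_dI_d$.

Let $V$ be the linear dual of $B$, with the action $(u\xi)(b)=\xi(bu)$. Both $B$ and $V$ are $B$-modules, so they are unitarizable $\mathfrak g$-modules. Hence so is $\operatorname{Hom}(B,V)$.

Define $\Phi:I_d\to V$ by $\Phi(x)(u+I)=\varphi(ux)$ for $u\in U_d$. This is well defined because $\varphi(I_dI_d)=0$. Taking $u\in U_\ell$ shows that $\Phi(Xx)=X\Phi(x)$ for $x\in I_{d-1}$ and $X\in\mathfrak g$.

Extend $\Phi$ linearly to $U_d$. By the last identity, the formula
$$c_X(u+I)=X\Phi(u)-\Phi(Xu)\qquad(u\in U_{d-1})$$
defines an element $c_X\in\operatorname{Hom}(B,V)$. For $u\in U_\ell\subset U_{d-2}$ we have
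$$(X\cdot c_Y)(u+I)=XY\Phi(u)-X\Phi(Yu)-Y\Phi(Xu)+\Phi(YXu).$$
Thus $X\cdot c_Y-Y\cdot c_X=c_{[X,Y]}$. By condition 1, $c_X=X\cdot T$ for some $T\in\operatorname{Hom}(B,V)$.

The map $\Phi'(u)=\Phi(u)-T(u+I)$ then satisfies $\Phi'(Xu)=X\Phi'(u)$ on $U_{d-1}$. So $\Phi'(u)=u\Phi'(1)$ on $U_d$. For $x\in I_d$ we get $\Phi(x)=\Phi'(x)=x\Phi'(1)=0$, as required. ∎

**1 ⇒ 3.** Let $Q\subset M_r(U)$ be Archimedean. The direct sum of its cyclic $Q$-positive representations, one from each equivalence class, is bounded. It has the form $\mathrm{id}_{M_r}\otimes\pi$ for a bounded $*$-representation $\pi$ of $U$. Put $I=\ker\pi$.

We first show that $U/I$ is finite-dimensional, following Singer [11]. The adjoint group of the Lie algebra $\pi(\mathfrak g)$ preserves the operator norm, so this Lie algebra is compact. It is perfect because $H^1(\mathfrak g,\mathbb C)=0$, so it is semisimple or zero. Its action therefore integrates to a compact simply connected group. The Lie algebra of that group has a basis of elements with $\exp(2\pi X)=1$. Each acts as a bounded skew-adjoint operator with spectrum in $i\mathbb Z$, hence with finite spectrum. Lemma 2 gives $U=U_\ell+I$ for some $\ell$.

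By Lemma 6, $I=I^2$. Since $M_r(U)$ is Noetherian, Lemma 5 gives $M_r(I)_{\rm sa}\subset Q$.

Now let $f=f^*$ be positive semidefinite in all $Q$-positive representations. Its image in the finite-dimensional $C^*$-algebra $M_r(U/I)$ is positive, so it has a square root. Thus $f=g^*g+f_1$ with $\deg g\le\ell$ and $f_1\in M_r(I)_{\rm sa}$. Hence $f\in Q$.

**The degree bound.** Put $d=\max(\ell+1,\lceil\frac12\deg f\rceil)$. By (2), $I_{2d}\subset U_dI_{\ell+1}U_d$. Fix a Hermitian basis of $M_r(I_{\ell+1})$. Then $f_1$ is a sum of terms
$$2(u^*bv+v^*bu)=(u+v)^*b(u+v)+(u-v)^*(-b)(u-v),$$
with $b$ in this basis and $\deg u,\deg v\le d$. Insert fixed representations of the finitely many elements $\pm b\in Q$ in terms of $G$.

**3 ⇒ 2** is trivial.

**2 ⇒ 1.** Suppose $H^1(\mathfrak g,V)\ne0$, so that there is a non-split extension $0\to V\to M\to\mathbb C\to0$. Let $I$ be the annihilator of the unitary module $V\oplus\mathbb C$. Then $I^2M=0$. Also $IM\neq0$, because $U/I$ is semisimple. So there is a Hermitian $f\in I\setminus I^2$.

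Put $Q=\Sigma(U)+(I^2)_{\rm sa}$. For Hermitian $b$, choose a nonconstant real polynomial $P$ with $P(b)\in I$. For large $t$ the polynomial $t-x+P(x)^2$ is a sum of squares, so $t-b\in Q$. Thus $Q$ is Archimedean.

Every $Q$-positive representation kills $f^2$, and hence $f$. If $f\in\sum g_i^*g_i+I^2$, then all $g_i$ lie in $I$, which forces $f\in I^2$. So $f\notin Q$, and $Q$ is not saturated. ∎

## 4. Proof of Theorem B

**(a)** The module $Q=\Sigma(U)+(U\ker\chi)_{\rm sa}$ contains $\chi(\Omega)-\sum X_\nu^*X_\nu$, where $\Omega$ is the Casimir element of $\mathfrak g$. It is therefore Archimedean, since the $Q$-bounded elements form a $*$-subalgebra [3, §5]. In Section 3, the algebra $U/I$ is then finite-dimensional with central character $\chi$, so it is zero. Thus $-1\in Q$. Averaging over the adjoint group preserves $\Sigma(U)$ and maps $U\ker\chi$ to $\ker\chi$.

**(b)** Sufficiency is clear. For necessity, let $I$ be the annihilator of $V_\lambda$. Write $f=g^*g+f_1$ with $g\in U_{\ell(\lambda)}$ and $f_1\in I_{2d}$. By Lemma 6, $f_1\in I_d^*I_d$.

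Apply Lemma 1 to $Y=I_d$ and the adjoint group. It gives an invariant $w\in I$ with $f+tw\in\Sigma(U_d)$ for large $t$. Being invariant, $w$ lies in $Z\cap I=\ker\chi$.

The conjugates of the coroots span $\mathfrak g_{\mathbb C}$. On $V_\lambda$ they are diagonalizable with integer eigenvalues in $[-|\lambda|,|\lambda|]$. Lemma 2 gives the bound on $\ell(\lambda)$.

**(c)** Choose a coroot $h$ with $\lambda(h)=k=|\lambda|$, and put $f=h(h-1)$. This is positive semidefinite because $h$ is Hermitian with integer eigenvalues. Suppose $f$ agrees on $V_\lambda$ with an element of $\Sigma(U_d)$, where $1\le d\le k/6$.

Consider the subalgebra $\mathfrak{su}_2$ belonging to $h$. Realize its irreducible modules as the spaces $F_t$ in two variables, with $h=N_1-N_2$. Then $V_\lambda$ is an orthogonal sum of copies of such spaces, one of which is $F_k$. Roots take values at most $3$ on $h$, so $U_d$ is a sum of copies of $F_t$ with $t\le3d$.

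The action map $U_d\otimes F_k\to V_\lambda$ is equivariant. By the Clebsch–Gordan theorem, every nonzero equivariant map $F_t\otimes F_k\to F_{k'}$ is a multiple of a transvectant
$$u\otimes v\mapsto\sum_i(-1)^i\binom ji(\partial_1^{j-i}\partial_2^iu)(\partial_1^i\partial_2^{j-i}v).$$
For fixed $u$, this is an element of $W_t$ applied to $v$. So there are $g_i\in W_{3d}$ with $\langle v,fv\rangle=\sum\|g_iv\|^2$ for all $v\in F_k$.

It follows that $L_x(f)=\sum L_x(g_i^*g_i)$ at the $k+1$ points of $\mathbb N^2$ on the line $x_1+x_2=k$. Both sides have degree at most $3d\le k$, so they agree on the whole line. At $x=(\frac k2+\frac14,\frac k2-\frac14)$ the left side is $-\frac14$. The right side is nonnegative by Lemma 3, a contradiction. ∎

## 5. Proof of Theorem C

Induction on $j$ gives
$$\sum_{|\alpha|=j}\frac{j!}{\alpha!}a^{*\alpha}a^\alpha=(N)_j,\qquad\sum_{|\alpha|=j}\frac{j!}{\alpha!}a^\alpha a^{*\alpha}=(N+n+j-1)_j.\tag{3}$$

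Taking symbols identifies $A_j/A_{j-1}$ with the polynomials of bidegree $(j,j)$ modulo multiples of $|z|^2$. This space of spherical harmonics is the irreducible $U(n)$-module of highest weight $(j,0,\dots,0,-j)$. Put $E=a_1^*a_n$. Then
$$A_d=\mathcal H_0\oplus\dots\oplus\mathcal H_d,$$
where the $\mathcal H_j$ are irreducible and pairwise inequivalent, and $\mathcal H_j$ is generated by $E^j$. In particular, the only invariants in $A$ are the scalars. For $\mu=k\in\mathbb N$, the element $E^j$ kills $F_k$ exactly when $j>k$. So the annihilator of $F_k$ is $\bigoplus_{j>k}\mathcal H_j$.

The inclusion "$\supset$" in the theorem always holds. We examine the other inclusion in five cases.

**Case $\mu\notin\mathbb N$, $d\ge\mu+1$.** Put $j=\lceil\mu\rceil+1\le d$. By (3), in $A$ we have
$$\sum_{|\alpha|=|\beta|=j}\frac{j!^2}{\alpha!\beta!}(a^{*\alpha}a^\beta)^*(a^{*\alpha}a^\beta)=(\mu)_j(\mu+n-1)_j<0 .$$
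So $\Sigma(A_d)$ contains all real scalars. Apply Lemma 1 to $Y=A_d$, where the invariant element $w$ is a scalar. Since $A_d^*A_d=A_{2d}$, we get $\Sigma(A_d)=(A_{2d})_{\rm sa}$.

**Case $\mu=k\in\mathbb N$, $d\ge k+1$.** Put $l=k+1$ and $Y=\bigoplus_{l\le j\le d}\mathcal H_j=Y^*$. The invariant element $w$ of Lemma 1 is a scalar that kills $F_k$, so $w=0$. Hence $(YY)_{\rm sa}\subset\Sigma(A_d)$.

Clearly $E^j\in YY$ for $2l\le j\le2d$. For $0\le t\le l$, (3) gives
$$\sum_{|\gamma|=t}\frac{t!}{\gamma!}\big(a_1^{*l}a_n^{l-t}a^\gamma\big)\big(a^{*\gamma}a_1^{*(l-t)}a_n^l\big)=(k+n-1)_t\,E^{2l-t}.$$
Each bracket lies in $A_l$ and kills $F_k$, so it lies in $Y$. The scalar on the right is nonzero because $n\ge2$. Since $YY$ is a submodule, it contains $\mathcal H_j$ for all $k<j\le2d$.

By Burnside's theorem $A$ maps onto $\operatorname{End}F_k$, and hence so does $A_k$. A Hermitian $f\in A_{2d}$ with $f|_{F_k}\ge0$ is therefore $g^*g+f_1$ with $g\in A_k$ and $f_1\in(YY)_{\rm sa}$. Thus $f\in\Sigma(A_d)$.

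**Case $\mu\notin\mathbb N$, $d<\mu+1$.** Take $x=(\mu,0,\dots,0)$. The functional $L_x$ descends to $A$, and it is nonnegative on $\Sigma(A_d)$ by Lemma 3. So $-1\notin\Sigma(A_d)$, although $F_\mu=0$.

**Case $\mu=k\in\mathbb N$, $2d\le k$.** Take $x=(d-\frac12,\,k-d+\frac12,\,0,\dots,0)$. Again $L_x\ge0$ on $\Sigma(A_d)$. But $L_x$ takes the value $-\frac14$ on the positive semidefinite element $(N_1-d)(N_1-d+1)$.

**Case $\mu=k\in\mathbb N$, $d\le k<2d$.** Take a nonzero Hermitian $f\in\mathcal H_{k+1}$. It kills $F_k$. If $f=\sum g_i^*g_i$ with $g_i\in A_d$, then every $g_i$ kills $F_k$. But $A_d$ acts faithfully on $F_k$, so $f=0$, a contradiction. ∎

## 6. Proof of Theorem D(a)

Sufficiency is clear. In this section all implied constants depend only on $K$.

Write ${:}P{:}$ for normal ordering, $z^\alpha\bar z^\beta\mapsto a^{*\alpha}a^\beta$, and put $\rho=|z|^2$. Call a real form $P$ of bidegree $(j,j)$ *definite* if its coefficient matrix is positive definite. This is an open condition, and it is preserved by multiplication by $\rho$. It implies ${:}P{:}-\varepsilon(N)_j\in\Sigma(W_j)$ for some $\varepsilon>0$. We use Quillen's theorem [12]: if $P>0$ away from $0$, then $\rho^lP$ is definite for some $l$.

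**Step 1: a bound on the particle number.** Put $H=J(\Omega)-|\sigma|^2\in\mathcal I_\sigma$. Then $H={:}P_2+P_1-|\sigma|^2{:}$, where $P_2=|\mathbf m|^2$, and $P_1$ has bidegree $(1,1)$ and does not depend on $\sigma$.

For $P$ of bidegree $(j,j)$ we have $(N-j)_t\,{:}P{:}={:}\rho^tP{:}$. Vandermonde's identity $(N)_m=\sum_t\binom mt(j)_t(N-j)_{m-t}$ then shows that $(N)_mH$ is the normal ordering of
$$\rho^mP_2+2m\rho^{m-1}\Big(P_2+\frac{\rho P_1}{2m}\Big)+m(m-1)\rho^{m-2}\Big(P_2+\frac{\rho P_1}{m-1}-\frac{|\sigma|^2\rho^2}{m(m-1)}\Big).$$
By properness and Quillen's theorem, one exponent $l$ makes $\rho^lP$ definite for all $P$ near $P_2$. So there is an integer $M$ of order $1+|\sigma|$ such that all three summands are definite for $m\ge M$. Thus
$$(N)_mH-\varepsilon_m(N)_m\in\Sigma(W_{m+2}),\qquad\varepsilon_m>0,\quad m\ge M.\tag{4}$$
Evaluating on $F^\sigma\cap F_m$ shows that $F^\sigma\subset F_{<M}:=\bigoplus_{m<M}F_m$.

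**Step 2: every Hermitian $f_2\in W_{2d}$ that kills $F_{<M}$ lies in $C_d:=\Sigma(W_{d+2})+(\mathcal I_\sigma)_{\rm sa}$.**

By (3) and (4), $-a^{*\gamma}a^\gamma\in C_d$ whenever $M\le|\gamma|\le d$. Let $Y$ be spanned by the monomials $y=a^{*\alpha}a^\beta\in W_d$ with $|\beta|\ge M$. Normal ordering expresses each $y^*y$ as a nonnegative combination of these $a^{*\gamma}a^\gamma$. So $-y^*y\in C_d$, and Lemma 1 gives $(Y^*Y)_{\rm sa}\subset C_d$.

Every monomial of $f_2$ has $|\beta|\ge M$. Otherwise, choosing one with $|\beta|$ minimal, we would get $f_2z^\beta\neq0$. Since $f_2$ is Hermitian, every monomial also has $|\alpha|\ge M$. Cutting each monomial in the middle shows that $f_2\in Y^*Y$.

**Step 3: reduction to Step 2.** For $|\alpha|,|\beta|<M$, the elements
$$\frac1{\beta!}\,a^{*\alpha}\prod_{i=1}^{M-1}\Big(1-\frac Ni\Big)\,a^\beta$$
act on $F_{<M}$ as the matrix units of the monomial basis. So some $g\in W_{4M}$ restricts on $F^\sigma$ to $(f|_{F^\sigma})^{1/2}$. This square root commutes with $K$, so by averaging we may take $g\in W^K$. Then $g^*$ also preserves $F^\sigma$, and $f_1=f-g^*g$ kills $F^\sigma$.

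Fix a basis of $\mathfrak k$ consisting of elements with $\exp(2\pi X)=1$ in $K$. Each has $O(M)$ distinct eigenvalues on $F_{<M}$. The same holds in $\sigma$, where the eigenvalues are bounded by $|X||\sigma|$ and $\exp(2\pi\sigma(X))$ is scalar by Schur's lemma.

Apply the density theorem and Lemma 2 to $\sigma\oplus F_{<M}$. They give $u\in U(\mathfrak k)$ of degree $O(M)$ that acts as $0$ in $\sigma$ and as $1$ on all other isotypic components of $F_{<M}$. By averaging and taking the Hermitian part, we may assume that $u$ is central and Hermitian.

Now $f_2=f_1(1-J(u))$ is Hermitian, kills $F_{<M}$, and has degree at most $\deg f+O(M)$. Since
$$f=g^*g+f_2+f_1J(u)$$
and $f_1J(u)\in\mathcal I_\sigma$, Step 2 finishes the proof. ∎

## 7. Proof of Theorem D(b)

For trivial $K$ and $n=1$, the classical example is $(N-1)(N-2)$; see [3]. Our example has many such pairs of zeros. From a sum-of-squares representation we construct a nonzero operator that vanishes on more levels than its growth permits.

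Since $\mathbf m$ is not proper, it vanishes at a nonzero point. By Kempf–Ness [13], the $K_{\mathbb C}$-orbit of a zero of $\mathbf m$ is closed, so invariant polynomials separate this orbit from $0$. Hence there is a nonzero homogeneous $p\in F^K$ of positive degree. We regard $p$ as a multiplication operator in $W^K$.

Put $F^\sigma_m=F^\sigma\cap F_m$. For $h\in W$, let $\operatorname{tr}_mh$ be the trace of the compression of $h$ to $F^\sigma_m$, and put $\|h\|_m^2=\operatorname{tr}_m(h^*h)$.

**Lemma 7.** There are integers $m_0,e\ge1$, independent of $h$, such that $\operatorname{tr}_mh$ is a polynomial in $m$ on each progression $\{m\ge m_0: m\equiv c \bmod e\}$.

*Proof.* By averaging, assume that $h$ commutes with $K$ and $N$. By Weyl's character formula, the multiplicity of $\sigma$ in a $K$-module is a fixed linear combination of the dimensions of finitely many weight spaces. Apply this to the generalized eigenspaces of $h$ on $F_m$. It then suffices to treat the trace of $h$ on one fixed weight space.

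Diagonalize a maximal torus. The trace in question is $\sum_{x\in\Lambda,\,|x|=m}L_x(h)$, where $\Lambda\subset\mathbb N^n$ is the solution set of a system of linear equations with integer coefficients. Such a set is a finite disjoint union of sets $x_0+\mathbb Nb_1+\dots+\mathbb Nb_l$ with linearly independent $b_i\in\mathbb N^n$ [14].

Since $L_x(h)$ is a polynomial in $x$, each such set contributes to the generating function a linear combination of terms $t^{|x_0|}\prod_i(1-t^{|b_i|})^{-c_i}$ with $c_i\ge1$. Take $m_0$ larger than all $|x_0|$, and let $e$ be a common multiple of all $|b_i|$. ∎

Replacing $e$ by a multiple and $p$ by a power, we assume $\deg p=e$. We scale $p$ so that $\max|p|=1$ on the unit sphere. Say that $g\in W$ has *weight* $j$ if $[N,g]=jg$.

**Lemma 8.** Let $g_i\in W$ be finitely many elements, each having a weight. Let $v\in F$ be homogeneous, with $g_iv\ne0$ for some $i$. Then $h=\sum g_i^*pg_i$ does not kill all the vectors $p^sv$, $s\in\mathbb N$.

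*Proof.* Let $t$ bound the orders of the $g_i$ as differential operators. By the Leibniz rule, $g_i(p^{s+t}v)=p^sq_i(s)$ for all integers $s\ge-t$, where $q_i$ is a polynomial in $s$ with values in some $F_{d_i}$. The polynomial $q=(q_i)$ takes values in $Y=\bigoplus_iF_{d_i}$. It is nonzero because $q(-t)\ne0$.

For $s\ge1$ define inner products on $Y$ by
$$(y,y')_s=\frac1{(es-1)!}\sum_i\langle p^sy_i,p^sy'_i\rangle .$$
Suppose $h$ kills all $p^sv$. Pairing $hp^{s+t}v$ with $p^{s+t+1}v$ gives
$$(q(s+1),q(s))_{s+1}=0\qquad(s\ge0).\tag{5}$$

We claim that $(y,y)_{s+1}/(y,y)_s\to1$ uniformly in $y\ne0$. It suffices to consider one summand $F_d$. In polar coordinates,
$$\|p^sy\|^2=\frac{(es+d+n-1)!}{(n-1)!}\,\theta_s,\qquad\theta_s=\int_{S^{2n-1}}|p|^{2s}|y|^2,$$
with normalized surface measure. The factor $(es+d+n-1)!/(es-1)!$ is a polynomial in $s$, so only $\theta_s$ matters.

The sequence $\theta_s$ is nonincreasing and log-convex, so $1\ge\theta_{s+1}/\theta_s\ge(\theta_s/\theta_0)^{1/s}$. For $0<\varepsilon<1$, the $L^2$-norm over the open set $\{|p|>1-\varepsilon\}$ of the sphere is a norm on the finite-dimensional space $F_d$. Hence $\theta_s\ge c_\varepsilon(1-\varepsilon)^{2s}\theta_0$, with $c_\varepsilon>0$ independent of $y$. The claim follows.

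For each $s$, identify $(Y,(\cdot,\cdot)_s)$ isometrically with a fixed Euclidean space. Rescale the polynomial $u\mapsto q(s+u)$ so that its coefficient vector has norm one. A subsequence converges to a nonzero vector polynomial $R$. By (5) and the claim, $\langle R(u+1),R(u)\rangle=0$ for all $u\in\mathbb N$. But the leading coefficient of this polynomial in $u$ is the squared norm of the leading coefficient of $R$, a contradiction. ∎

**Step 1: a minimal support.** Define the *support* of $h\in W$ as the union of those progressions in Lemma 7 on which $\|h\|_m^2$ is not the zero polynomial. The support of $1$ is nonempty, because $F^\sigma\ne0$ is stable under $p$.

Among the elements of $W^K$ of weight $0$, choose $x$ with minimal nonempty support $S$. After multiplying by $(N)_{m_0}$, we may assume that $x$ kills $F^\sigma_m$ for every $m\notin S$.

Consider the elements $h\in W^K$ of weight $e$ with support contained in $S$. Let $\mathcal B$ be the space of their restrictions to $\bigoplus_{m\ge m_0}F^\sigma_m$. It is a torsion-free right $\mathbb C[N]$-module. Every nonzero $h\in\mathcal B$ has support exactly $S$, by minimality applied to $h^*h$.

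For an integer $\delta$ put $\mathcal B_\delta=\{h\in\mathcal B:\|h\|_m=O(m^\delta)\}$. By Lemma 7, $\mathcal B_\delta=0$ for $\delta<0$. For $\delta\ge0$, an element of $\mathcal B_\delta$ that vanishes on the first $2\delta+1$ levels of every progression is zero. So $\mathcal B_\delta$ is finite-dimensional.

**Step 2: counting zeros.** *For each $\delta\ge0$ there is $m_1\ge m_0$ such that every nonzero $h\in\mathcal B_\delta$ kills $F^\sigma_m$ for at most $\delta$ values $m\in S$ with $m\ge m_1$.*

The module $\mathcal B_\delta\,\mathbb C[N]$ is finitely generated and torsion-free, so it has a basis $(h_i)$. On each progression in $S$, the Gram matrix $(\operatorname{tr}_m(h_i^*h_j))$ is polynomial in $m$. Its determinant is not identically zero. Otherwise a nonzero polynomial vector $(\phi_i)$ in its kernel would give a nonzero element $\sum h_i\phi_i(N)$ whose support omits that progression.

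So there is $m_1$ such that the $h_i|_{F^\sigma_m}$ are linearly independent for all $m\in S$ with $m\ge m_1$. Suppose $h=\sum h_i\phi_i(N)\in\mathcal B_\delta$ kills $j$ such levels. Then every $\phi_i$ vanishes at those $j$ points. Hence $h=h'\phi(N)$ with $\deg\phi=j$ and $h'\in\mathcal B_{\delta-j}$. If $j>\delta$, this forces $h=0$.

**Step 3: the counterexample.** Put $b=e+n+\deg x$, $r=b+1$ and $\delta=2r+b$, so that $\delta<3r$. Take $m_1$ from Step 2.

Choose $k_1,\dots,k_r\in S$, and let $k_i'$ be the successor of $k_i$ in $S$. Choose them so that the $3r$ numbers $k_i-e,\ k_i,\ k_i'$ are distinct and at least $m_1$. All these numbers lie in $S$. Define
$$f=x^*x\prod_{i=1}^r(N-k_i)(N-k_i').$$
The product is nonnegative on $S$, and $x$ kills the other levels. So $f$ is positive semidefinite on $F^\sigma$.

Suppose that there are finitely many $g_i\in W$ with
$$\langle\psi,f\psi\rangle=\sum_i\|g_i\psi\|^2\quad\text{for all homogeneous }\psi\in F^\sigma .\tag{6}$$
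Splitting the $g_i$ into components, we may assume that each has a weight. By Carathéodory's theorem, the $K$-average of $\sum g_i^*pg_i$ is a finite convex combination of its translates. Replacing the $g_i$ by the corresponding scaled translates preserves (6). So we may assume that $h=\sum g_i^*pg_i$ lies in $W^K$. It has weight $e$.

The norm of $p$ on $F_m$ is $O(m^{e/2})$. For $\psi\in F^\sigma_m$ and $\psi'\in F^\sigma_{m+e}$ with $m\ge m_0$, Cauchy–Schwarz and (6) therefore give
$$|\langle\psi',h\psi\rangle|\le Cm^{e/2}\langle\psi',f\psi'\rangle^{1/2}\langle\psi,f\psi\rangle^{1/2}.$$
Hence $h$ has support in $S$, and it kills the $3r$ levels $k_i-e,\ k_i,\ k_i'$. The norm of $f$ on $F_m$ is $O(m^{2r+\deg x})$ and $\dim F_m=O(m^n)$, so the same inequality gives $h\in\mathcal B_\delta$. Since $3r>\delta$, Step 2 shows that $h$ kills $F^\sigma_m$ for all $m\ge m_0$.

For large $m\in S$, however, some $v\in F^\sigma_m$ has $\langle v,fv\rangle>0$. By (6), $g_iv\neq0$ for some $i$. All the vectors $p^sv$ lie in $F^\sigma$ and have degree at least $m_0$, so $h$ kills them. This contradicts Lemma 8. ∎
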